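# Zero work at high temperature in regular and classically chaotic dynamical billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum and classical work distributions are commonly expected to merge at high temperature. We test this for the two cyclically driven billiards of Rosmej and Heerwagen, keeping Planck's constant and the wall speed fixed. For the radially breathing circle we derive the complete limiting quantum work distribution. It has a peak at zero work whose weight is explicit and strictly positive, which proves the plateau suggested by their numerical data. For their parameters the weight is at least $1/2$, whereas the classical weight tends to zero. For the horizontally breathing stadium we prove that the quantum peak disappears, in the mean over the cycle duration. Chaos alone does not cause this difference: a uniformly dilated stadium keeps a peak.

## I. Introduction

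The work done on a small system is a random quantity, and its distribution obeys exact fluctuation relations [1]. In quantum mechanics it is usually defined as the difference between two projective energy measurements [2]. Agreement with the classical distribution, after smoothing, has been shown semiclassically and numerically for integrable [3] and chaotic systems [4,5]. Hard walls require care. For a rapidly expanding piston, for example, the two theories give different weight to small values of the work [6].

Rosmej and Heerwagen [7] compared both descriptions for a circle that either breathes radially or is stretched into a stadium and back. They treated the classical probability of zero work analytically and the quantum one numerically. At high temperature the quantum probability appeared to level off for the circle and to fall below this level for the stadium. They left the semiclassical analysis open.

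The difficulty lies in the time scale. At inverse temperature $\beta$ the particle collides of order $\beta^{-1/2}$ times per cycle. Wave packets in a chaotic billiard follow the classical motion for only of order $\ln(1/\beta)$ collisions. For the static disk the longer time scale was analysed in Ref. [8]. For the stadium with moving walls, survival probabilities have been studied numerically [9], and dilations are known to be special deformations in linear response [10]. To our knowledge, the high-temperature limit of the zero-work probability has not been established for either system.

The aim of this paper is to determine it. For the circle we reduce the cycle to a rotor with three kicks. For the stadium we compare cycles whose durations differ by a bounded number of flight times, so that the long part of the evolution enters only through unitarity and an energy bound. The remainder is controlled by a uniformity norm of the type introduced by Gowers and by Host and Kra [11], and by the limit theorem of Bálint and Gouëzel [12].

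Section II defines the systems and states the known facts that we use. Section III contains the results and Sec. IV the conclusion. The proofs are given in Appendices A–D.

## II. Three dynamical billiard systems

We use units $\hbar=2m=R_0=1$, where $R_0$ is the radius of the initial circle. For a speed $u>0$ and a duration $T>0$ put $\ell(t)=u\min(t,T-t)$.

- *System 1* is the disk of radius $R(t)=1+\ell(t)$.
- *System 2* is the stadium $\Omega_t$ with caps of radius 1 and horizontal edges of length $2\ell(t)$.
- *System 3* is a fixed stadium $\Omega$, dilated about its centre by the factor $R(t)$.

Systems 1 and 2 are those of Ref. [7], whose quantum calculations correspond to $T=1$ and $u=2$. System 3 combines the driving of the first with the shape of the second.

### A. Classical description

Let $\Phi_s$ be the flow of a static stadium $\Omega$ on the phase space $\mathcal X=\Omega\times\mathbb R^2$, with points $z=(\mathbf q,\xi)$ and velocity $2\xi$. We write $\langle\cdot\rangle_{\rm mc}$ for the microcanonical average on a shell $|\xi|=\text{const}>0$. Two known facts are needed.

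**(C1)** The flow is mixing on each shell [13].

**(C2)** Let $v$ be a smooth function on a shell, compatible with the reflections, whose average over the vertical bouncing-ball orbits differs from $\langle v\rangle_{\rm mc}$. Then
$$
(s\ln s)^{-1/2}\int_0^s\big(v\circ\Phi_r-\langle v\rangle_{\rm mc}\big)\,dr
$$
converges in distribution, as $s\to\infty$, to a nondegenerate Gaussian [12,14].

### B. Quantum mechanical description

Let $H=-\Delta$ with Dirichlet conditions. The initial billiard has levels $E_n$, orthonormal eigenfunctions $\varphi_n$ and Gibbs weights $p_n=e^{-\beta E_n}/Z$. If $U$ is the propagator of the cycle, the transition $n\to m$ has work $W=E_m-E_n$ and probability $p_n|\langle\varphi_m|U|\varphi_n\rangle|^2$.

For Systems 1 and 3, put $\rho=|\mathbf x|$. On each half of the cycle the substitution
$$
\Psi(\mathbf x,t)=R^{-1}e^{i\dot R\rho^2/(4R)}\,\psi\Big(\mathbf x/R,\int R^{-2}dt\Big)
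$$
gives the static Schrödinger equation [15]. Matching at $t=0$, $T/2$ and $T$ produces three kicks, as in the quantum Fermi accelerator [16]:
$$
U=e^{-ia\rho^2}e^{-i\tau H}e^{ib\rho^2}e^{-i\tau H}e^{-ia\rho^2},\tag{1}
$$
$$
a=\frac u4,\qquad b=\frac{u(2+uT)}4,\qquad \tau=\frac{T}{2+uT}.
$$

For System 2 the walls move by smooth deformations as long as $\ell>0$. There is then a unitary propagator that preserves $H^2\cap H_0^1$ [17, Theorem 1.1]. Appendix C extends it to $\ell=0$.

Our semiclassical parameter is $h=\sqrt\beta$. In a static stadium we write $\mathcal T_s=e^{-ihsH}$. Let $|z\rangle$ be the restriction to $\Omega$ of the coherent state $(\pi h)^{-1/2}e^{-|\mathbf x-\mathbf q|^2/(2h)+i\xi\cdot\mathbf x/h}$. The Husimi measure of a vector $\psi$ is
$$
d\mu_\psi=|\langle z|\psi\rangle|^2\,d\lambda,\qquad d\lambda=(2\pi h)^{-2}dz,\qquad z\in\mathbb R^4 .
$$
We use Egorov's theorem for transversal reflections [18] only in the following finite-time form.

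**(E)** For fixed $s$ and almost every $z\in\mathcal X$, the Husimi measure of $\mathcal T_s|z\rangle$ converges weakly to the point mass at $\Phi_sz$ as $h\to0$.

## III. Results

### A. Transition probabilities and work distribution in the circle

The levels of the disk are $E_{n,l}=j_{n,l}^2$, where $j_{n,l}$ is the $n$th positive zero of $J_{|l|}$. System 1 conserves $l$. To a state with $n\ge2$ we assign its half chord length and a phase,
$$
\sigma_{n,l}=\sqrt{1-l^2/j_{n,l}^2},\qquad \theta_{n,l}=\tfrac{\tau}{2}\,(E_{n+1,l}-E_{n-1,l}).
$$
For $0<\sigma<1$ and integer $k$ define
$$
\kappa(\sigma)=\pi^2\,\frac{2\sigma^2-1}{\sigma^4},\qquad d\nu=\frac4\pi\frac{\sigma^2\,d\sigma}{\sqrt{1-\sigma^2}},\qquad f_k(y)=\int_0^1e^{iyx^2}\cos(\pi kx)\,dx .
$$
Here $\nu$ is a probability measure and $f_k=O(k^{-2})$. Finally, let
$$
A_k(\sigma,\theta)=\sum_{p,q\in\mathbb Z}f_{k-p}(-a\sigma^2)\,f_{p-q}(b\sigma^2)\,f_q(-a\sigma^2)\,e^{-i\theta(p+q)-i\tau\kappa(\sigma)(p^2+q^2)},\tag{2}
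$$
$$
w_k(\sigma)=\frac1{2\pi}\int_0^{2\pi}|A_k(\sigma,\theta)|^2\,d\theta .
$$

**Theorem 1.** *Consider System 1 with any fixed $u,T>0$.*

*(i) If $j_{n,l}\to\infty$ and $\sigma_{n,l}\to\sigma\in(0,1)$, then for each $k$ the transition probability satisfies*
$$
P(n+k,l|n,l)-|A_k(\sigma,\theta_{n,l})|^2\to0 .
$$

*(ii) As $\beta\to0$, for every $x>0$,*
$$
P_1^{\rm qm}\big(\pm\sqrt\beta\,W>x\big)\to\sum_{k\ge1}\int w_{\pm k}(\sigma)\,e^{-\sigma^2x^2/(4\pi^2k^2)}\,d\nu,\tag{3}
$$
$$
P_1^{\rm qm}(W=0)\to P_\infty:=\int w_0(\sigma)\,d\nu .\tag{4}
$$
*These limits define a probability distribution.*

*(iii) The plateau is strictly positive:*
$$
P_\infty\ge\int\Big[1-\tfrac4{45}(2a+b)^2\sigma^4\Big]_+d\nu>0,\qquad P_\infty\ge1-\frac{(2a+b)^2}{18}.\tag{5}
$$

The proof is in Appendix A. The radial quantum number thus changes by an amount of order one, however high the temperature is.

### B. Probability of no energy change in Systems 1 and 2

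The classical value found in Ref. [7] is $P_1^{\rm cl}(W=0)=1-e^{-\bar\beta}[I_0(\bar\beta)+I_1(\bar\beta)]$ with $\bar\beta=\beta/(2T^2)$. It tends to zero with $\beta$. Comparing the jumps of the cumulative work distributions at $W=0$ therefore gives
$$
\liminf_{\beta\to0}\ \sup_W\big|F_1^{\rm qm}(W)-F_1^{\rm cl}(W)\big|\ge P_\infty/2>0 .\tag{6}
$$
For $T=1$ and $u=2$ we have $2a+b=3$. Then $P_\infty\ge1/2$, and the distance in Eq. (6) is at least $1/4$.

System 2 behaves differently.

**Theorem 2.** *For every $u>0$ and every $T_0>0$,*
$$
\lim_{S\to\infty}\ \limsup_{\beta\to0}\ \frac1{S\sqrt\beta}\int_{T_0}^{T_0+S\sqrt\beta}P_2^{\rm qm}(W=0)\,dT=0 .\tag{7}
$$
*Consequently, for every compact interval $I\subset(0,\infty)$,*
$$
\lim_{\beta\to0}\int_IP_2^{\rm qm}(W=0)\,dT=0 .\tag{8}
$$

The proof occupies Appendices B and C. The averaging window in Eq. (7) contains of order $S$ thermal flight times and shrinks to a point as $\beta\to0$.

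By Theorems 1 and 2, the inequality $P_2^{\rm qm}(W=0)<P_1^{\rm qm}(W=0)$ holds for all $T\in I$ outside a set whose measure tends to zero with $\beta$. This is the reversal of the classical ordering that was observed in Ref. [7].

### C. Probability of no energy change in System 3

Let $M(y)=|\Omega|^{-1}\int_\Omega e^{iy\rho^2}d\mathbf x$ and $P_{\rm surv}=\sum_np_n|\langle\varphi_n|U|\varphi_n\rangle|^2$. We always have $P_3^{\rm qm}(W=0)\ge P_{\rm surv}$, with equality if the spectrum is simple.

**Theorem 3.** *For System 3, every $u>0$ and every compact interval $I\subset(0,\infty)$,*
$$
\lim_{\beta\to0}\int_I\Big|P_{\rm surv}-|M(a)|^4|M(b)|^2\Big|\,dT=0 .\tag{9}
$$

The proof is in Appendix D. The function $M$ is entire and $M(0)=1$. Hence the limit is positive unless $a$ or $b$ is one of its isolated zeros.

## IV. Conclusion

In the breathing circle, high temperature alone is not a classical limit for work statistics. The quantum distribution tends to the law (3)–(4), whose peak at zero keeps it at a positive distance from the classical one. In the horizontally breathing stadium the peak vanishes in the mean over the duration.

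The dilated stadium shows that the type of deformation matters as well as chaos. For a dilation, the phase imprinted by the walls reduces to the three kicks of Eq. (1). For horizontal stretching, its fluctuations along a trajectory grow without bound.

Theorem 1 holds for each duration, whereas Theorems 2 and 3 do not exclude exceptional durations. Rates of convergence, and the limit of the probability of no angular momentum change in System 2, remain open.

## Appendix A: High-temperature limit of System 1

### 1. Levels

It suffices to take $l\ge0$. The Debye expansion [19, §§10.19(ii), 10.21(viii)] gives, uniformly for $l/j_{n,l}$ in compact subsets of $(0,1)$,
$$
\Xi(j_{n,l})=\pi(n-\tfrac14)+O(j_{n,l}^{-2}),\qquad \Xi(x)=\sqrt{x^2-l^2}-l\arccos\frac lx+\frac{\Xi_1(l/x)}x,\tag{A1}
$$
with $\Xi_1$ smooth. With $\sigma=\sqrt{1-l^2/x^2}$ we have
$$
\Xi'=\sigma+O(x^{-2}),\qquad \Xi''=\frac{1-\sigma^2}{x\sigma}+O(x^{-3}).
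$$
For real $n$, let $X(n)$ solve $\Xi(X)=\pi(n-\frac14)$. Then $E_{n,l}=X(n)^2+O(1/X)$ and
$$
(X^2)''=\frac{2\pi^2}{\Xi'^2}-\frac{2\pi^2X\,\Xi''}{\Xi'^3}=2\kappa(\sigma)+o(1).
$$
So the second differences of $E_{n,l}$ in $n$ tend to $2\kappa(\sigma)$. In the limit of part (i), for fixed $k$, it follows that
$$
j_{n+k,l}-j_{n,l}\to\pi k/\sigma,\tag{A2}
$$
$$
\tau(E_{n+k,l}-E_{n,l})-k\theta_{n,l}\to\tau\kappa(\sigma)k^2,\qquad \theta_{n+1,l}-\theta_{n,l}\to2\tau\kappa(\sigma).\tag{A3}
$$

### 2. Transition probabilities

Choose the radial eigenfunctions positive near the origin, and write $j=j_{n,l}$, $j'=j_{n',l}$. The standard Bessel integrals are
$$
\langle n|\rho^2|n\rangle=\frac13+\frac{2(l^2-1)}{3j^2},\qquad \langle n'|\rho^2|n\rangle=\frac{(-1)^{n-n'}\,8jj'}{(j^2-j'^2)^2}\quad(n'\ne n).\tag{A4}
$$
Identify $|n+k,l\rangle$, for $k>-n$, with $e_k=e^{i\pi kx}$ in $L^2([-1,1],dx/2)$. Extend $\rho^2$ and $H$ by zero to the remaining $e_k$.

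By Eq. (A2), the diagonal elements of $\rho^2$ tend to $1-2\sigma^2/3$, and those at distance $k$ from the diagonal tend to $2(-1)^k\sigma^2/(\pi k)^2$. These are the matrix elements of multiplication by $1-\sigma^2+\sigma^2x^2$.

Consecutive zeros of $J_l$ differ by more than 3, so the off-diagonal elements are bounded in modulus by $2/(j-j')^2\le2/(9k^2)$. Each column therefore converges in $\ell^2$. Since $\|\rho^2\|\le1$, the operators converge strongly, and so do their exponentials.

Pass to a subsequence along which $\theta_{n,l}\to\theta$ modulo $2\pi$. By Eq. (A3), $e^{-i\tau(H-E_{n,l})}$ converges strongly to the map $e_k\mapsto e^{-i\theta k-i\tau\kappa k^2}e_k$. Multiplying the five factors in Eq. (1) shows that, up to an overall phase, $Ue_0\to\sum_kA_k(\sigma,\theta)e_k$. Every subsequence has such a further subsequence, and $A_k$ is continuous, so part (i) follows. The limiting factors are unitary, which also gives $\sum_kw_k=1$.

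### 3. Thermal average

Put $\epsilon=\beta j^2$ and $c=l/j\in(-1,1)$. By Eq. (A1), the asymptotic density of states is $dn\,dl=(\sigma/\pi)\,j\,dj\,dc$. Weyl's law gives $Z\sim1/(4\beta)$. Riemann sums now show that the Gibbs law of $(\epsilon,\sigma)$ converges to $e^{-\epsilon}d\epsilon\,d\nu$ on compact subsets of $(0,\infty)\times(0,1)$. The limit has mass one, so no weight is lost at the ends.

Consider any limit point of the joint law of $(\epsilon,\sigma,\theta\bmod2\pi)$. On the same compact sets, the shift $n\to n+1$ multiplies the Gibbs weight by $1+o(1)$ and changes $(\epsilon,\sigma)$ by $o(1)$. By Eq. (A3), the limit point is therefore invariant under $\theta\to\theta+2\tau\kappa(\sigma)$.

The function $\kappa$ is strictly increasing, so this rotation is irrational for all but countably many $\sigma$. Hence $\theta$ is uniform and independent of $(\epsilon,\sigma)$ in the limit.

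By part (i) and $\sum_kw_k=1$, the law of $(\epsilon,\sigma,k)$ converges to $w_k(\sigma)e^{-\epsilon}d\epsilon\,d\nu$. The work vanishes exactly when $k=0$, and Eq. (A2) gives $\sqrt\beta\,W=2\pi k\sqrt\epsilon/\sigma+o(1)$. This proves part (ii).

### 4. Positivity

The angle $\arccos|\langle\psi|\chi\rangle|$ is a unitarily invariant metric on rays. The free steps fix $e_0$. In this state $x^2$ has variance $4/45$, so a kick $e^{iyx^2}$ moves $e_0$ by an angle of at most $2|y|/\sqrt{45}$, by the Mandelstam–Tamm bound [20]. The triangle inequality gives
$$
\arccos|A_0|\le\frac{2(2a+b)\sigma^2}{\sqrt{45}} .
$$
Equation (5) follows from $\cos^2y\ge1-y^2$ and $\int\sigma^4d\nu=5/8$. ∎

## Appendix B: Two semiclassical lemmas

In this appendix $\Omega$ is a fixed stadium and $H$ is its Dirichlet Hamiltonian.

### 1. Symbols and ensembles

Let $A$ be an $h$-dependent operator with uniformly bounded norm, and $\alpha$ a bounded measurable function on $\mathcal X$, extended by zero to $\mathbb R^4$. We say that $A$ has *symbol* $\alpha$, written $A\sim\alpha$, if
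$$
\int_K\big\|(A-\alpha(z))|z\rangle\big\|^2dz\to0\qquad(h\to0)
$$
for every compact $K\subset\mathcal X$. Three properties are immediate. Symbols multiply under operator products. Multiplication by a bounded continuous function has that function as its symbol. If $A$ is unitary and $|\alpha|=1$, then $A^\dagger\sim\bar\alpha$.

An $h$-dependent random vector $\psi$ with $\|\psi\|\le1$ is called *admissible* if

- $\mathbb E\,|\psi\rangle\langle\psi|\le Ch^2$, and
- for every $\eta>0$ there is a compact $K\subset\mathcal X$ with $\limsup_{h\to0}\mathbb E\,\mu_\psi(K^c)\le\eta$.

The first condition implies $\mathbb E\,d\mu_\psi\le C\,dz$.

The second condition follows from the first if $\psi\in H_0^1$ and $h^2\,\mathbb E\|\nabla\psi\|^2\le C$. Indeed, $\int|\xi|^2d\mu_\psi\le h^2\|\nabla\psi\|^2+h$, the position marginal of $\mu_\psi$ is $|\psi|^2$ smoothed on the scale $\sqrt h$, and the density bound controls a thin layer around the wall.

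By Weyl's law, $p_n\le Ch^2$ and $\sum_np_nE_n\le Ch^{-2}$. Hence orthonormal vectors $\psi_n\in H_0^1$ with $\|\nabla\psi_n\|^2\le CE_n$, drawn with probabilities $p_n$, form an admissible random vector.

**Lemma 1.** *Let $A\sim\alpha$.*

*(a) If $\psi$ is admissible, then $\mathbb E\,\big|\langle\psi|A|\psi\rangle-\int\alpha\,d\mu_\psi\big|\to0$.*

*(b) For each fixed $s$, $\mathcal T_{-s}A\mathcal T_s\sim\alpha\circ\Phi_s$.*

*Proof.* The resolution of the identity $\int|z\rangle\langle z|\,d\lambda=1$ gives
$$
\Big\|\int F(z)|z\rangle\,d\lambda\Big\|^2\le\int|F|^2d\lambda .\tag{B1}
$$
Put $\hat\alpha=\int\alpha(z)|z\rangle\langle z|\,d\lambda$ and $e_z=(A-\alpha(z))|z\rangle$. Then $(A-\hat\alpha)\psi=\int e_z\langle z|\psi\rangle\,d\lambda$.

By Eq. (B1), the part of this integral over $K^c$ has squared norm at most $C\mu_\psi(K^c)$. Write the part over $K$ as $Q\psi$. Applying Eq. (B1) to $Q^\dagger$ on an orthonormal basis gives $\|Q\|_{\rm HS}^2\le\int_K\|e_z\|^2d\lambda=o(h^{-2})$. Since $\mathbb E\|Q\psi\|^2\le Ch^2\|Q\|^2_{\rm HS}$, we obtain
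$$
\mathbb E\|(A-\hat\alpha)\psi\|^2\to0 .\tag{B2}
$$
This implies (a).

For (b), draw $z$ uniformly from $K$ and put $\psi=\mathcal T_s|z\rangle$. This vector is admissible by the resolution of the identity and (E). In view of Eqs. (B1) and (B2), it suffices to show that
$$
\mathbb E\int|\alpha(z')-\alpha(\Phi_sz)|^2\,d\mu_\psi(z')\to0 .
$$
For continuous $\alpha$ this follows from (E). The laws of $z'$ and of $\Phi_sz$ are tight and have uniformly bounded densities. The general case therefore follows by approximating $\alpha$ in $L^2_{\rm loc}$ with uniformly bounded continuous functions. ∎

### 2. Decay of averaged matrix elements

Let $\zeta_z(s)$ be measurable on $\mathcal X\times\mathbb R$, with $|\zeta|\le1$ and
$$
\zeta_{\Phi_tz}(s)=e^{i(c_0+c_1s)}\,\zeta_z(s+t),\tag{B3}
$$
where the real numbers $c_0,c_1$ may depend on $z$ and $t$. For $L=(L_1,\dots,L_4)$ define the box norm $N_L(z)\in[0,1]$ by
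$$
N_L(z)^{16}=\operatorname{Av}\prod_{\omega\in\{0,1\}^4}\mathcal C^{|\omega|}\,\zeta_z\big(t_1^{\omega_1}+\dots+t_4^{\omega_4}\big).\tag{B4}
$$
Here $\mathcal C$ is complex conjugation, $|\omega|=\sum_i\omega_i$, and the average is over independent uniform $t_i^0,t_i^1\in[0,L_i]$.

Four applications of the Cauchy–Schwarz inequality give the standard bound [11]
$$
\big|\operatorname{Av}\ b_1b_2b_3b_4\,\zeta_z(t+t_1+\dots+t_4)\big|\le N_L(\Phi_tz).\tag{B5}
$$
Here the average is over $t_i\in[0,L_i]$, and each $b_i(t_1,\dots,t_4)$ is bounded by one and independent of $t_i$. We have used that the phase in Eq. (B3) cancels in Eq. (B4).

Below, $\operatorname{Av}_s$ denotes the mean over $s\in[0,S]$, and likewise for $r$ and $s'$.

**Lemma 2.** *Let $V_s$, $s\ge0$, be $h$-dependent operators of norm at most one, and write $V_s^\dagger V_{s+r}=\mathcal T_{2r}C_{s,r}$. Suppose that for all $s,r\ge0$*
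$$
C_{s,r}\sim\vartheta_r(z)\,\zeta_z(s+2r)\,\overline{\zeta_z(s+r)},\qquad|\vartheta_r|=1,\tag{B6}
$$
*and that $C_{s,r}^\dagger$ has the conjugate symbol. Suppose also that*
$$
\inf_L\int_{\mathcal X\cap\{|\xi|\le\xi_0\}}N_L\,dz=0\quad\text{for every }\xi_0 .\tag{B7}
$$
*Let $\psi$ be admissible and let $\chi$ be any random vector with $\|\chi\|\le1$, neither depending on $s$. Then*
$$
\lim_{S\to\infty}\ \limsup_{h\to0}\ \mathbb E\operatorname{Av}_s|\langle\chi|V_s\psi\rangle|^2=0 .
$$

*Proof. Step 1: removing $\chi$.* For any vectors $y_s$, bound the norm of $\operatorname{Av}_s|y_s\rangle\langle y_s|$ by its Hilbert–Schmidt norm. This gives
$$
\big(\operatorname{Av}_s|\langle\chi|y_s\rangle|^2\big)^2\le\operatorname{Av}_{s,s'}|\langle y_s|y_{s'}\rangle|^2\le2\operatorname{Av}_{s,r}|\langle y_s|y_{s+r}\rangle|^2 .\tag{B8}
$$
We take $y_s=V_s\psi$.

*Step 2: removing the free evolution.* Put $D_{s,r}=\mathcal T_{2r}C_{s,r}^\dagger\mathcal T_{-2r}$. Then
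$$
|\langle y_s|y_{s+r}\rangle|^2=\big\langle\mathcal T_{-2r}\psi\otimes\mathcal T_{2r}\psi\,\big|\,C_{s,r}\psi\otimes D_{s,r}\psi\big\rangle .
$$
The left vector does not depend on $s$. Therefore
$$
\begin{aligned}
\big(\operatorname{Av}_{s,r}|\langle y_s|y_{s+r}\rangle|^2\big)^2&\le\operatorname{Av}_r\big\|\operatorname{Av}_sC_{s,r}\psi\otimes D_{s,r}\psi\big\|^2\\
&=\operatorname{Av}_{r,s,s'}\langle\psi|C_{s',r}^\dagger C_{s,r}|\psi\rangle\,\langle\psi|D_{s',r}^\dagger D_{s,r}|\psi\rangle .
\end{aligned}
$$
By Lemma 1(b) and Eq. (B3), the symbol of $D_{s,r}$ is $\overline{\zeta_z(s)}\,\zeta_z(s-r)$ times a phase independent of $s$. Its adjoint has the conjugate symbol. Lemma 1(a), dominated convergence and Jensen's inequality now give, for fixed $S$,
$$
\big(\mathbb E\operatorname{Av}_s|\langle\chi|V_s\psi\rangle|^2\big)^4\le4\,\mathbb E\iint_{\mathcal X^2}\Theta\,d\mu_\psi\,d\mu_\psi+o(1),\tag{B9}
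$$
where
$$
\Theta(z,z')=\operatorname{Av}_r\Big|\operatorname{Av}_s\,\zeta_{z'}(s-r)\,\overline{\zeta_{z'}(s)}\ \overline{\zeta_z(s+r)}\,\zeta_z(s+2r)\Big|^2 .
$$

*Step 3: removing $z'$.* Let $b_1(r)$ be the conjugate of the inner mean. Then $\Theta$ is the mean over $(s,r)$ of five factors bounded by one, with arguments $r$, $s-r$, $s$, $s+r$ and $s+2r$. Translate $(s,r)$ by
$$
t_1(1,0)+t_2(\tfrac13,\tfrac13)+t_3(0,\tfrac12)+t_4(-1,1),\qquad t_i\in[0,L_i].
$$
This changes the mean by $O(|L|/S)$. The first four factors are independent of $t_1,t_2,t_3,t_4$, respectively. The last becomes $\zeta_z(s+2r+t_1+\dots+t_4)$. Averaging over the $t_i$ and using Eq. (B5), we get
$$
\Theta(z,z')\le\operatorname{Av}_{s,r}N_L(\Phi_{s+2r}z)+O(|L|/S),
$$
uniformly in $z'$.

Given $\eta>0$, admissibility and Liouville's theorem provide a $\xi_0$, independent of $L$ and $S$, such that
$$
\limsup_{h\to0}\ \mathbb E\iint\Theta\,d\mu_\psi\,d\mu_\psi\le\eta+C\int_{\mathcal X\cap\{|\xi|\le\xi_0\}}N_L\,dz+O(|L|/S).
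$$
Insert this in Eq. (B9). Let $S\to\infty$, take the infimum over $L$, and let $\eta\to0$. ∎

## Appendix C: Probability of no energy change in System 2

### 1. The expansion phase

For a normalized solution in $H^2\cap H_0^1$ put $\mathcal E=\|\nabla\psi\|^2$ and $\mathcal I=\operatorname{Im}\int\bar\psi\,\mathbf x\cdot\nabla\psi$. Let $\mathbf n$ be the outer normal. During the expansion the normal wall velocity is $u|n_x|$, and the Rellich identities give
$$
\dot{\mathcal E}=-u\oint|n_x|\,|\partial_n\psi|^2,\qquad \dot{\mathcal I}=2\mathcal E-\oint(\mathbf x\cdot\mathbf n)\,|\partial_n\psi|^2 .\tag{C1}
$$
In particular $\mathcal E$ does not increase.

Take a normalized smooth $\psi_0$ with compact support in the disk, and let $\psi(t)=U(t,\varepsilon)\psi_0$. Since $\frac d{dt}\langle\psi_0|\psi\rangle=-i\langle\nabla\psi_0|\nabla\psi\rangle$, we have
$$
\|U(\varepsilon',\varepsilon)\psi_0-\psi_0\|^2\le2\varepsilon'\|\nabla\psi_0\|^2\qquad(0<\varepsilon<\varepsilon').
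$$
Thus $U(t,\varepsilon)\psi_0$ converges as $\varepsilon\to0$. By density, the limit defines an isometry $U(t,0)$ on $L^2$ of the disk that does not increase $\mathcal E$.

This isometry is onto. Since $\mathbf x\cdot\mathbf n\ge1$, the identities above give $\frac d{dt}(\mathcal E-u\mathcal I)\ge-2u\mathcal E$, and $|\mathcal I|\le C\sqrt{\mathcal E}$. By Gronwall's inequality, $U(\varepsilon,t)\chi$ stays bounded in $H^1$ for $\chi\in C_c^\infty(\Omega_t)$. A subsequence converges in $L^2$ to some $\chi_0$ supported in the disk, and $U(t,0)\chi_0=\chi$.

By time reversal, the contraction from $\Omega_t$ to the disk is the transpose of $U(t,0)$. The full cycle is therefore unitary.

Now fix $t=T_0/2$ and $\Omega=\Omega_t$. Choose real disk eigenfunctions $\varphi_n$ and put $\psi_n=U(t,0)\varphi_n$. These vectors are orthonormal and satisfy $\|\nabla\psi_n\|^2\le E_n$, so with the weights $p_n$ they are admissible. For the duration $T=T_0+2hs$,
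$$
\langle\varphi_m|U|\varphi_n\rangle=\langle\bar\psi_m|V_s\psi_n\rangle .\tag{C2}
$$
Here $V_s$ is the short cycle that starts from $\Omega$, expands for a time $hs$ and returns to $\Omega$. In the rest of this appendix, $H$, $\mathcal T_s$ and $\Phi_s$ refer to $\Omega$.

### 2. Symbol of the short cycle

Choose a smooth nondecreasing function $g$ with $g(x)=\pm1$ for $\pm x\ge ut/2$. The map $(x,y)\mapsto(x+\delta g(x),y)$ moves both caps outward by $\delta$. Pull the wave function back by this map and multiply it by $J^{1/2}$, where $J=1+\delta g'$. The Hamiltonian on $L^2(\Omega)$ becomes
$$
-J^{-1/2}\partial_xJ^{-1}\partial_xJ^{-1/2}-\partial_y^2+i\dot\delta\Big[\frac gJ\,\partial_x+\frac12\Big(\frac gJ\Big)'\Big].
$$
At time $hr$, with $0\le r\le2s$, we have $\delta=uh\min(r,2s-r)$. The equation therefore reads $i\partial_r\psi=(hH+G_r)\psi$. The operator $G_r$ is a polynomial of degree two in $-ih\partial_x$ with uniformly smooth coefficients. As $h\to0$ this polynomial tends to
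$$
\gamma_r=-\min(r,2s-r)\,v-\operatorname{sgn}(s-r)\,d,\qquad v=2ug'(x)\xi_x^2,\quad d=ug(x)\xi_x .
$$

Let $B=(1+h^2H)^{-1}$. By $H^2$ regularity on the convex domain $\Omega$, the operators $G_rB$ are uniformly bounded. Applying $1+h^2H$ and $G_r$ to a coherent state cut off inside $\Omega$ shows that
$$
B\sim(1+|\xi|^2)^{-1},\qquad G_rB\sim\gamma_r\,(1+|\xi|^2)^{-1}.
$$
Consider the trial solution
$$
Y_r=(1+|\xi|^2)\exp\Big[-i\int_0^r\gamma_{r'}(\Phi_{r'}z)\,dr'\Big]\,B\,\mathcal T_r|z\rangle .
$$
It lies in the domain of $H$. Its residual in the equation has norm $(1+|\xi|^2)\,\|(\gamma_r(\Phi_rz)-G_r)B\mathcal T_r|z\rangle\|$. This is uniformly bounded on compact sets of $z$, and by Lemma 1(b) it tends to zero in $L^2_{\rm loc}(dz)$. Duhamel's formula gives
$$
\mathcal T_{-2s}V_s\sim\exp\Big[-i\int_0^{2s}\gamma_r\circ\Phi_r\,dr\Big]=e^{i[\Lambda_z(2s)-2\Lambda_z(s)+\Lambda_z(0)]},\tag{C3}
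$$
where, for all real $s$,
$$
\Lambda_z(s)=\int_0^s\big[(s-r)\,v(\Phi_rz)-d(\Phi_rz)\big]\,dr .
$$
Phases of this kind are familiar from the dephasing representation of fidelity [21].

For every $r$, the difference $\Lambda_{\Phi_rz}(s)-\Lambda_z(s+r)$ is affine in $s$. Hence $\zeta_z=e^{2i\Lambda_z}$ satisfies Eq. (B3). Equation (C3) and Lemma 1(b) yield
$$
\mathcal T_{-2r}V_s^\dagger V_{s+r}\sim e^{i[\Lambda_z(0)-\Lambda_z(2r)]}\,e^{2i[\Lambda_z(s+2r)-\Lambda_z(s+r)]}.
$$
This is Eq. (B6). The operator is unitary, so its adjoint has the conjugate symbol.

### 3. Vanishing of the box norm

We verify Eq. (B7), first on a fixed shell. Put $t_i=t_i^1-t_i^0$ and
$$
X(z)=\exp\Big(2i\big[\Lambda_z(t_1+t_2)-\Lambda_z(t_1)-\Lambda_z(t_2)+\Lambda_z(0)\big]\Big),\qquad X_1=(X\circ\Phi_{t_3})\,\bar X .
$$
By invariance of the measure,
$$
\langle N_L^{16}\rangle_{\rm mc}=\operatorname{Av}\,\langle(X_1\circ\Phi_{t_4})\,\bar X_1\rangle_{\rm mc}.
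$$
Let first $L_4\to\infty$ and then $L_3\to\infty$. Since the flow is mixing, the limit is $\operatorname{Av}|\langle X\rangle_{\rm mc}|^4$.

Take $L_1=1$, so that $t_1$ has density at most one on $[-1,1]$. It remains to show that
$$
\int_{-1}^1|\langle X\rangle_{\rm mc}|^2\,dt_1\to0\qquad(|t_2|\to\infty).\tag{C4}
$$
Put $\Sigma(z)=\int_0^{t_2}v(\Phi_rz)\,dr$. The $t_1$-derivative of the bracket in $X$ is
$$
\Lambda_z'(t_1+t_2)-\Lambda_z'(t_1)=\Sigma(z)+O(1),
$$
uniformly in $z$, $t_2$ and $|t_1|\le1$. One integration by parts therefore gives
$$
\Big|\int_{-1}^1X(z)\overline{X(z')}\,dt_1\Big|\le\min\Big(2,\frac C{|\Sigma(z)-\Sigma(z')|}\Big).\tag{C5}
$$

The function $v$ is smooth, vanishes near the caps and is unchanged by reflection at the straight edges. It vanishes on the bouncing-ball orbits, while $\langle v\rangle_{\rm mc}>0$. The limit theorem stated in Sec. II A thus applies, and negative $t_2$ are covered by invariance of the measure. It shows that $|\Sigma(z)-\Sigma(z')|\to\infty$ in probability for independent $z,z'$.

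Averaging Eq. (C5) over $z$ and $z'$ proves Eq. (C4). So $\langle N_L^{16}\rangle_{\rm mc}\to0$ when $L_4$, $L_3$ and $L_2$ tend to infinity in this order. Dominated convergence over the shells and Hölder's inequality give Eq. (B7).

### 4. Proof of Theorem 2

Bessel functions of different nonnegative integer orders have no common positive zero (Siegel's theorem [22]). Each disk level therefore has multiplicity at most two. Let $n'$ be the partner of $n$, with $n'=n$ for a simple level. By Eq. (C2), at $T=T_0+2hs$,
$$
P_2^{\rm qm}(W=0)\le\sum_np_n\Big(|\langle\bar\psi_n|V_s\psi_n\rangle|^2+|\langle\bar\psi_{n'}|V_s\psi_n\rangle|^2\Big).
$$
Lemma 2 applies to both terms and proves Eq. (7).

For functions $Q_h(T)$ with values in $[0,1]$,
$$
\int_IQ_h(T)\,dT=\int_I\operatorname{Av}_sQ_h(T_0+hs)\,dT_0+O(hS).\tag{C6}
$$
Take $Q_h=P_2^{\rm qm}(W=0)$. Apply the reverse Fatou lemma along any sequence $h\to0$, and then dominated convergence as $S\to\infty$. This proves Eq. (8). ∎

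## Appendix D: Survival probability in System 3

We begin with the standard argument of quantum ergodicity and mixing [18,23]. In an eigenstate, $A$ and $\mathcal T_{-s}A\mathcal T_s$ have the same expectation. Let $A\sim\alpha$ with $|\alpha|\le1$. Averaging over $s$, and using Lemma 1 and the ergodic theorem, we find for every $\eta>0$
$$
\limsup_{h\to0}\sum_np_n|\langle\varphi_n|A|\varphi_n\rangle|\le\eta+C\int_{\mathcal X\cap\{|\xi|\le\xi_0\}}|\langle\alpha\rangle_{\rm mc}|\,dz,\tag{D1}
$$
where $\xi_0$ depends only on $\eta$.

Write
$$
e^{-ia\rho^2}=M(-a)+2k_a,\qquad e^{ib\rho^2}=M(b)+2k_b .
$$
The functions $k_a$ and $k_b$ are bounded by one and have microcanonical average zero.

Since $d\tau/dT>0$, we may use $\tau$ as the parameter. Replacing $\tau$ by $\tau+hs$ changes $b$ by $O(hS)$. Equation (1) then gives
$$
\langle\varphi_n|U|\varphi_n\rangle=\langle\chi_n|\mathcal T_se^{ib\rho^2}\mathcal T_s|\psi_n\rangle+O(hS),
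$$
with $\psi_n=e^{-i\tau H}e^{-ia\rho^2}\varphi_n$ and $\chi_n=e^{i\tau H}e^{ia\rho^2}\varphi_n$. The $\psi_n$ are admissible. Call a term *negligible* if its squared modulus, averaged over $n$ and $s$, vanishes as $h\to0$ and then $S\to\infty$. We show that each kick can be replaced by its mean with negligible error.

*Middle kick.* For $V_s=\mathcal T_sk_b\mathcal T_s$ we have
$$
V_s^\dagger V_{s+r}=\mathcal T_{2r}\,(\mathcal T_{-s-2r}\bar k_b\mathcal T_{s+2r})\,(\mathcal T_{-s-r}k_b\mathcal T_{s+r}).
$$
So Eq. (B6) and its adjoint version hold with $\zeta_z(s)=\bar k_b(\Phi_sz)$. Let $L_4,\dots,L_1\to\infty$ in turn. Mixing gives $\langle N_L^{16}\rangle_{\rm mc}\to|\langle k_b\rangle_{\rm mc}|^{16}=0$, so Eq. (B7) holds. By Lemma 2, the term containing $k_b$ is negligible.

*First kick.* In what remains, the part $k_a$ of the first kick contributes $2M(b)\langle e^{i\tau H}\chi_n|y_s\rangle$, where $y_s=\mathcal T_{2s}k_a\varphi_n$. Since $\varphi_n$ is an eigenstate,
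$$
|\langle y_s|y_{s+r}\rangle|=|\langle\varphi_n|\mathcal T_{-2r}\bar k_a\mathcal T_{2r}k_a|\varphi_n\rangle| .
$$
The operator on the right has symbol $(\bar k_a\circ\Phi_{2r})\,k_a$. By mixing, its microcanonical average tends to zero as $r\to\infty$. Equations (D1) and (B8) show that this term is negligible.

*Last kick.* We are left with $M(-a)M(b)\,e^{-2i(\tau+hs)E_n}\langle\varphi_n|e^{-ia\rho^2}|\varphi_n\rangle$. By Eq. (D1) with $A=k_a$, the last factor may be replaced by $M(-a)$.

Thus $|\langle\varphi_n|U|\varphi_n\rangle|=|M(a)|^2|M(b)|$ up to a negligible term. Applying the argument of Eq. (C6), in the variable $\tau$, to $\big|P_{\rm surv}-|M(a)|^4|M(b)|^2\big|$ proves Eq. (9). ∎
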